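\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\textsc{BiasedSearch}}

\title{Local Enumeration: A Short Proof for the Not-All-Equal Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurumukhani, Paturi, Saks and Talebanfard (STACS'25) proved that if an
$n$-variate $3$-CNF has no satisfying assignment of Hamming weight below
$t\le n/2$, then it has at most $6^{n/4}$ Not-All-Equal solutions of weight $t$,
and that these can be listed in expected time $\poly(n)\cdot 6^{n/4}$.

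We give a short, self-contained proof of both statements. We bias the random
choices of the branching algorithm so that each variable remains available with
probability $1/\ell$, where the integers $\ell$ are updated by addition. The
analysis then reduces to one exchange argument and one inequality for a
potential function, which is checked by hand in a table of five rows.
\end{abstract}

\section{Introduction}

Branching on a violated clause is one of the oldest ways to beat exhaustive
search for $k$-SAT \cite{MS85}, and the study of the solution sets of $k$-CNFs
has produced both faster algorithms and depth-$3$ circuit lower bounds
\cite{PPZ99,PPSZ05}. With these two applications in mind, Gurumukhani, Paturi,
Pudl\'ak, Saks and Talebanfard \cite{GPPST24} introduced \emph{local
enumeration}. The input is a $k$-CNF that is promised to reject every assignment
of Hamming weight below $t$, and the task is to list the assignments of weight
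$t$ that it accepts. For $k=3$ and $t=n/2$ they achieved expected time
$1.598^n$.

Gurumukhani, Paturi, Saks and Talebanfard \cite{GPST25} then found the optimal
bound for listing the \emph{Not-All-Equal} (NAE) solutions of a $3$-CNF, the
assignments under which every clause has both a true and a false literal. Their
theorem is the subject of this paper.

\paragraph{The extremal example.}
Split the variables into $n/4$ groups of four, and take the four positive
$3$-clauses inside each group. A satisfying assignment needs two ones in every
group, and all $6^{n/4}$ assignments with exactly two ones per group are NAE
solutions. So the base $6^{1/4}\approx1.565$ cannot be lowered, either for
counting or for listing.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{GPST25}.

\begin{theorem}\label{thm:main}
Let $0\le t\le n/2$, and let $F$ be a $3$-CNF on $n$ variables with no
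satisfying assignment of weight less than $t$. Then $F$ has at most $6^{n/4}$
NAE solutions of weight $t$, and a randomized algorithm lists them in expected
time $\poly(n)\cdot6^{n/4}$.
\end{theorem}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:once} and
Theorem~\ref{thm:psi}. The algorithm outputs every solution exactly once,
whatever its random choices. The proof treats all $t\le n/2$ together and relies
on no outside result.

\paragraph{Earlier proofs.}
The proof in \cite{GPST25} splits according to whether a family of disjoint
clauses has at least $n/4$ members. In the harder case it maintains three such
families and restarts whenever one can be enlarged. It also classifies the
clauses with two marked variables, compares different subtrees of the search,
solves a recurrence in three parameters, and finally optimizes over four
parameters. Our proof has one family, computed in advance, one structural lemma
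about a single path, and one inequality.

Gurumukhani, Kleber, Paturi, Rosin, Saks and Talebanfard \cite{GKPRST26}
recently proved a stronger counting theorem, which we do not recover: under the
same promise, $F$ has at most $2^t(3/2)^{(n-t)/2}$ satisfying assignments of
weight $t$, NAE or not. They also give a corresponding sampling algorithm. Their
proof bounds a covering linear program by an extensive induction over the local
configurations of clauses.

\paragraph{Sources of the ideas.}
Transversal trees and their analysis through survival probabilities come from
\cite{GPPST24}, which randomizes the branching of \cite{MS85}. From
\cite{GPST25} we take the order in which clauses are selected, the exchange of
one clause for two in Lemma~\ref{lem:partner}, and the use of the NAE condition
to rule out the third variable of a clause. Such exchanges are standard in local
search for set packing \cite{HS89}. Our potential is in the style of measure and
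conquer \cite{FGK09}, and sharing a solution fractionally among several branches
also appears in \cite{GKPRST26}. The new ingredients are the biased pruning rule
and the potential that it makes possible.

\subsection{Proof Strategy}

We pick a violated clause and branch on which of its variables to set to $1$. An
NAE solution fits at most two of the branches, so one coin for each pair of
branches suffices to avoid finding it twice. Suppose that earlier coins have
left $u$ and $v$ available with probabilities $1/a$ and $1/b$. We divide the
solutions containing both variables between the two branches according to
\[
 \frac1{ab}=\frac1a\cdot\frac1{a+b}+\frac1b\cdot\frac1{a+b},
\]
an identity familiar from the hook length formula for forests
\cite[Section~5.1.4]{Knu98}. Whichever variable is chosen, the other then stays
available with probability $1/(a+b)$. We call these denominators \emph{loads}.

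All loads start at $1$, so a load of $2$ is created only when two untouched
variables meet in a clause. This lets us store potential on the variables of
load $2$ and spend it when they are next touched. The stored potential pays for
every branching step except a step on loads $(1,1,2)$. We select clauses so that
one branch of such a step rules out another variable of load $2$, whose
potential covers the deficit.

\section{Transversal trees with loads and the BiasedSearch algorithm}

Fix $F$ and an integer $t$ as in Theorem~\ref{thm:main}. We regard $F$ as a set
of clauses and each clause as a set of at most three literals. An assignment is
identified with the set of variables that it sets to $1$.

\subsection{Constructing the tree}

\begin{definition}[Targets, triples and open sets]
A \emph{target} is an NAE solution of weight $t$. A \emph{triple} is the
variable set of a clause with three positive literals. A set $C$ is \emph{open}
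at an assignment $Y$ if it is the set of unnegated variables of a clause that
$Y$ violates.
\end{definition}

Open sets are disjoint from $Y$, and those of size three are exactly the triples
disjoint from $Y$. If $|Y|<t$, then some set is open at $Y$, by the promise on
$F$.

\begin{fact}\label{fact:one-or-two}
If $C$ is open at $Y$ and $S\supseteq Y$ is a target, then
$1\le|S\cap C|\le2$.
\end{fact}

\begin{proof}
The negative literals of a clause violated by $Y$ are still false under $S$, so
$S$ meets $C$. If $|C|=3$, then $C$ is a triple, and a target contains no
triple.
\end{proof}

Each node $N$ of the tree carries an assignment $Y_N$, whose size is the depth
of $N$, and a \emph{load} $\ell_N(v)\in\{1,2,\dots\}\cup\{\infty\}$ for every
variable $v\notin Y_N$. We omit the subscript when the node is clear. At the
root, $Y=\varnothing$ and all loads are $1$. Nodes of depth $t$ are leaves. At
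any other node $N$ we select a set $C$ that is open at $Y$, by the deterministic
rule of Section~\ref{sec:selection}. For each $u\in C$ of finite load there is a
child $N_u$, obtained in two steps.
\begin{enumerate}
\item \emph{Adding.} Put $u$ into $Y$, and replace $\ell(v)$ by
$\ell(v)+\ell(u)$ for each $v\in C\setminus\{u\}$.
\item \emph{Blocking.} If $Y$ now contains exactly two variables of a member of
$\cM$, give the third variable load $\infty$.
\end{enumerate}
Here $\cM$ is a fixed family of disjoint triples, also chosen in
Section~\ref{sec:selection}. The tree involves no randomness, and loads never
decrease along a path.

\subsection{The BiasedSearch algorithm}

At each node $N$, and for each pair $\{u,v\}$ of variables of finite load in its
selected set, toss an independent coin:
\begin{itemize}
\item with probability $\frac{\ell(u)}{\ell(u)+\ell(v)}$, \emph{ban} $v$
throughout the subtree rooted at $N_u$;
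\item otherwise, ban $u$ throughout the subtree rooted at $N_v$.
\end{itemize}
The root \emph{survives}, and $N_u$ survives if $N$ survives and $u$ is not
banned at $N$. The algorithm \bs{} visits the surviving nodes depth first,
tossing the coins of a node on arrival. At depth $t$ it outputs $Y$ if $Y$ is a
target.

\begin{proposition}\label{prop:once}
For every outcome of the coins, \bs{} outputs each target exactly once.
\end{proposition}

\begin{proof}
Fix a target $S$. Call a node \emph{good} if it survives, $Y\subseteq S$, and
every variable of $S\setminus Y$ is unbanned and has finite load. The root is
good, and so is every ancestor of a surviving node with $Y=S$. It therefore
suffices to show that a good node $N$ of depth less than $t$ has exactly one
good child.

Only the children $N_u$ with $u\in S\cap C$ can be good. They all survive, and
none of them blocks a variable of $S$, because $S$ contains no triple. By
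Fact~\ref{fact:one-or-two} there are two cases. If $S\cap C=\{u\}$, then $N_u$
is good. If $S\cap C=\{u,v\}$, then the coin for this pair makes exactly one of
$N_u$ and $N_v$ good.
\end{proof}

\subsection{Pruning under biased coins}

Write $\sigma(N)$ for the probability that $N$ survives.

\begin{proposition}\label{prop:survival}
For every child $N_u$ of a node $N$, we have $\sigma(N_u)=\sigma(N)/\ell_N(u)$.
\end{proposition}

\begin{proof}
Consider the steps on the path from the root to $N$ whose selected set contains
$u$. Such a step puts some $w\ne u$ into $Y$ and raises the load of $u$ from $a$
to $a+b$, where $b$ is the load of $w$. The coin for $\{u,w\}$ spares $u$ with
probability $a/(a+b)$. No other coin can ban $u$ on this path, and no other step
changes its load, which is still finite at $N$. The product telescopes, so $u$
is unbanned at $N$ with probability $1/\ell_N(u)$. On this path these coins can
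ban only $u$, and $u\notin Y_N$, so they are independent of the survival of $N$.
\end{proof}

\section{Clause Selection Criterion}\label{sec:selection}

Let $\cM$ be a family of pairwise disjoint triples that cannot be enlarged by
adding a triple, or by replacing one member with two triples. We find it in
polynomial time by starting from the empty family and making such moves while
possible, which happens at most $n/3$ times.

The \emph{type} of an open set is the list of its loads in nondecreasing order,
padded with $\infty$ to length three. At each node we select the first available
option below, breaking ties in a fixed order:
\begin{enumerate}
\item a member of $\cM$ that is disjoint from $Y$;
\item an open set of type $(1,1,2)$;
\item any open set.
\end{enumerate}
The analysis needs only the following consequence of this rule.

\begin{lemma}\label{lem:partner}
Suppose that the set $C$ selected at $N$ has type $(1,1,2)$, and let $x$ be its
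variable of load $2$. Then some variable $x'\notin C$ has load $2$ at $N$ and
load $\infty$ at $N_x$.
\end{lemma}

\begin{proof}
The first $|\cM|$ steps of a path select the members of $\cM$, each with type
$(1,1,1)$. So the path to $N$ has a node $R$ of depth $|\cM|$. At $R$, each
member of $\cM$ has one variable in $Y$ and two of load $2$. From $R$ onwards,
variables of load $1$ therefore lie outside $\bigcup\cM$. Since $C$ cannot be
added to $\cM$, the variable $x$ lies in a member $\{p,x,x'\}$ of $\cM$, where
$p\in Y_R$ and $x'\notin C$.

The loads on $C$ are the same at $R$ as at $N$. Hence $C$ was open with type
$(1,1,2)$ at every step from $R$ to $N$, and all these steps selected sets of
that type. Suppose that one of these sets, $C'$, contained $x'$. Its other two
variables had load $1$, so they lie outside $\bigcup\cM$. Neither has load $1$
after that step, so neither belongs to $C$. Thus $C$ and $C'$ are disjoint
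triples that could replace $\{p,x,x'\}$ in $\cM$, a contradiction.

So no set selected on the way from $R$ to $N$ contains $x'$. Nor has $x'$ been
blocked, since $x\notin Y_N$. It therefore has load $2$ at $N$, and it is
blocked at $N_x$, where $Y$ contains both $p$ and $x$.
\end{proof}

\section{Bounding \texorpdfstring{$\psi$}{psi}}

Let $\psi_d$ be the expected number of surviving nodes of depth $d$.

\begin{theorem}\label{thm:psi}
For every $0\le d\le t$, we have $\psi_d\le6^{n/4}$.
\end{theorem}

Set
\[
 \kappa=\tfrac{19}{18},\qquad
 \mu=\sqrt{3/2}\;\kappa^2\approx1.365,\qquad
 \lambda=\sqrt{8/3}\;\kappa^{-4}\approx1.315,
\]
so that $\lambda\mu=2\kappa^{-2}$, $\lambda\mu^2=\sqrt6$ and
$\lambda\mu^3=3\kappa^2$. Let $g(1)=\mu$, $g(2)=\kappa$, and $g(a)=1$ for
$3\le a\le\infty$. The \emph{potential} of a node is
\[
 \Phi(N)=\lambda^{t-|Y_N|}\prod_{v\notin Y_N}g(\ell_N(v)).
\]

\begin{lemma}\label{lem:step}
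For every node $N$ of depth less than $t$,
\[
 \sum_{\text{children }N_u}\frac{\Phi(N_u)}{\ell_N(u)}\le\Phi(N).
\]
\end{lemma}

We first deduce the two theorems from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
By Proposition~\ref{prop:survival} and Lemma~\ref{lem:step}, the sum of
$\sigma(N)\Phi(N)$ over the nodes of depth $d$ does not increase with $d$. Since
$\Phi\ge1$, $\lambda>1$ and $t\le n/2$,
\[
 \psi_d\le\sum_{N\text{ of depth }d}\sigma(N)\Phi(N)
 \le\lambda^t\mu^n\le(\lambda\mu^2)^{n/2}=6^{n/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:once}, \bs{} lists the targets, each at its own
surviving node of depth $t$. Their number is thus at most $\psi_t\le6^{n/4}$.
The expected number of nodes visited is $\sum_d\psi_d\le(t+1)6^{n/4}$. Finite
loads are at most $2^t$, so each visit, including its coin tosses, takes
expected polynomial time.
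\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $C$ be the set selected at $N$, and divide both sides by
$\lambda^{t-|Y|-1}\prod_{v\notin Y\cup C}g(\ell(v))$. The right side becomes
$\lambda\prod_{v\in C}g(\ell(v))$. Blocking can only lower the potential, so the
child $N_u$ contributes at most
\[
 \frac1{\ell(u)}\prod_{v\in C\setminus\{u\}}g\bigl(\ell(u)+\ell(v)\bigr)
\]
to the left side. A factor of this product equals $\kappa$ if
$\ell(u)=\ell(v)=1$, and equals $1$ otherwise. When $C$ has type $(1,1,2)$,
Lemma~\ref{lem:partner} gives a further factor $1/\kappa$ for the child with
$\ell(u)=2$. We obtain the following table, in which $j$ is the number of $2$s
in the type.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{type of }C & \text{left side is at most} & \text{right side}\\ \hline
(1,1,1) & 3\kappa^2 & \lambda\mu^3=3\kappa^2\\
(1,1,2) & 2\kappa+\frac1{2\kappa}=\frac{884}{361}\,\kappa
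        & \lambda\mu^2\kappa=\sqrt6\,\kappa\\
(1,1,{\ge}3) & 2\kappa+\frac13=\frac{22}9 & \lambda\mu^2=\sqrt6\\
(1,{\ge}2,{\ge}2) & 2-\frac{2-j}6 & \lambda\mu\kappa^j=2\kappa^{-(2-j)}\\
({\ge}2,{\ge}2,{\ge}2) & \frac32-\frac{3-j}6
        & \lambda\kappa^j=\lambda\kappa^3\cdot\kappa^{-(3-j)}
\end{array}
\]
The first row is an equality. The second holds because
$884^2=781456<781926=6\cdot361^2$, and the third because
$22^2=484<486=6\cdot9^2$. For the last two rows, note that
$\lambda\kappa^3=\frac{18}{19}\sqrt{8/3}>\frac32$, and that for
$c\in\{2,\frac32\}$ and every integer $i\ge0$, Bernoulli's inequality gives
\[
 c\,\kappa^{-i}=c\Bigl(1-\frac1{19}\Bigr)^{i}\ge c-\frac{ci}{19}\ge c-\frac i6.
 \qedhere
\]
\end{proof}

\begin{remark}[Choice of constants]
Equality in the first row and the requirement $\lambda\mu^2=\sqrt6$ determine
$\lambda$ and $\mu$ from $\kappa$. The second and third rows then confine
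$\kappa$ to an interval, approximately $[1.0547,1.0581]$, and $19/18$ is a
convenient fraction inside it.
\end{remark}

\section{Conclusion}

With biased pruning, the optimal bound for NAE local enumeration at $k=3$
follows from one inequality at each node of the search tree. The only property
of NAE solutions that we used, beyond satisfying $F$, is that they contain no
triple. It makes pairwise coins sufficient, and it makes blocking sound. We do
not know whether a similar potential gives a short proof of the bound of
\cite{GKPRST26} for all satisfying assignments.

\end{document}
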